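\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Pic}{Pic}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sQ}{\mathcal{Q}}

\begin{document}
\title{Heptagons and a Hecke correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agostini, Plaumann, Sinn and Wesner proved that exactly $864$ heptagons have a given general plane quartic as their adjoint. We give a short proof that can be checked entirely by hand. On the Klein quartic, viewed as the modular curve of level $7$, we find heptagons as closed chains of sublattices of index $2$. Counting these chains amounts to solving $s^2+49d=512$, and the implicit function theorem carries the count to a general quartic.
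\end{abstract}

\section{Introduction}

The sides of a heptagon in the projective plane meet in $21$ points. Seven of these are vertices, and the other $14$ lie on a unique quartic, the \emph{adjoint} of the heptagon. Adjoints were used by Wachspress \cite{Wac} to construct barycentric coordinates on polygons, and they also occur in the canonical forms of positive geometries \cite{KPR}. For recent work relating them to determinantal representations, see \cite{BKP,Bru}.

Heptagons and quartics both depend on $14$ parameters. On numerical evidence, Kohn et al.\ \cite[Conjecture~4.8]{KPR} predicted that a general quartic is the adjoint of $864$ heptagons, up to the $14$ dihedral relabellings of the sides. Agostini, Plaumann, Sinn and Wesner \cite{APSW} proved this in a finer form: a heptagon singles out one of the $36$ even theta characteristics of its adjoint, and on a general quartic each of them comes from exactly $336=14\times24$ labelled heptagons. We give a new proof of this finer statement (Theorem~\ref{thm:main}).

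The proof in \cite{APSW} matches two bounds. The upper bound is an intersection number on the seventh power of the quartic, corrected by a computer count of degenerate solutions coming from biscribed triangles. The lower bound is the size of an orbit of explicit heptagons for the Klein quartic, and relies on symbolic computations, including a $15\times15$ Jacobian minor. We replace both bounds by one exact count. The Klein quartic parametrizes lattices with a marking modulo $7$, and for a suitable theta characteristic the problem becomes one about sublattices of index $2$. A single elementary statement, Lemma~\ref{lem:chains}, then shows that there are $2\times168$ solutions, that none is degenerate, and that each survives a deformation of the quartic.

From \cite{APSW} we take the choice of the Klein quartic and the translation of heptagons into cycles of the Scorza correspondence, which was inspired there by Mukai \cite{Muk}. We reprove this translation in Lemma~\ref{lem:theta} and Proposition~\ref{prop:dictionary}, so no result of \cite{APSW} is assumed. The modular ingredients are classical. Geometric descriptions of modular correspondences on the Klein quartic go back to Klein; see Adler \cite{Adl}. The passage from symmetric correspondences to theta characteristics is treated in \cite{DK} and \cite[Section~5.5]{Dol}. We therefore claim no novelty for Proposition~\ref{prop:heckescorza}, although we prove it. Finding the fixed points of modular correspondences through complex multiplication is the method behind the class number relations of Kronecker and Hurwitz \cite{Hur}, and norm equations are a familiar way to exclude short cycles in isogeny graphs \cite{CGL}. Our contribution is to apply these ideas to heptagons.

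Section~\ref{sec:adjoints} attaches a theta characteristic to a heptagon. Section~\ref{sec:scorza} reduces the theorem to two statements about a single quartic. Section~\ref{sec:hecke} describes a Scorza correspondence of the Klein quartic in terms of lattices, and Section~\ref{sec:cycles} verifies the two statements.

\section{Adjoints and theta characteristics}\label{sec:adjoints}

We work over $\C$. A \emph{heptagon} is a tuple $(L_k)_{k\in\Z/7}$ of distinct lines in $\P^2$, no three of which are concurrent. Its \emph{residual points} are the $14$ distinct points
\[ a_k=L_{k-1}\cap L_{k+1},\qquad b_k=L_{k-2}\cap L_{k+2}. \]
Those on $L_k$ are $a_{k\pm1}$ and $b_{k\pm2}$. Since quartics form a $\P^{14}$, some quartic contains all residual points. It is unique: otherwise a nonzero quartic form would vanish at these points and at $L_1\cap L_2$. Having five zeros on $L_2$, it would vanish on $L_2$, then for the same reason on $L_3$, and so on all seven lines. This unique quartic is the \emph{adjoint}.

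On a smooth plane quartic $C$, the class $H$ of a line section is the canonical class. A \emph{theta characteristic} is a divisor class $\eta$ with $2\eta\sim H$, and it is \emph{even} if $h^0(\eta)$ is even. As $C$ is not hyperelliptic, we always have $h^0(\eta)\le1$, so even means $h^0(\eta)=0$.

For any points $a_k,b_k\in C$, where $k\in\Z/7$, consider the divisors
\[ R=\sum_k(a_k+b_k),\qquad H_k=a_{k-1}+a_{k+1}+b_{k-2}+b_{k+2},\qquad E_k=a_{k-3}+a_{k+3}+b_k-a_k. \]
Expanding the right-hand sides shows that
\begin{equation}\label{eq:identities}
E_k=R-H_{k-1}-H_k-H_{k+1},\qquad H_k=E_{k-2}+E_{k+2}.
\end{equation}

\begin{lemma}\label{lem:theta}
Let $a_k,b_k$ be the residual points of a heptagon with smooth adjoint $C$. Then $\eta=R-3H$ is an even theta characteristic, and $E_k\sim\eta$ for all $k$.
\end{lemma}
\begin{proof}
The line $L_k$ cuts out $H_k$, so \eqref{eq:identities} gives $E_k\sim\eta$ and $2\eta\sim H$. The line $L_2$ contains $a_3$ and $b_0$ but not $a_4$. Hence $h^0(a_3+a_4+b_0)=1$ by Riemann--Roch. Since $a_0$ is none of these three points, $h^0(E_0)=0$.
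\end{proof}

We then say that the pair $(C,\eta)$ \emph{arises from} the heptagon. Let $\sQ\subset\P^{14}$ be the space of smooth quartics and $\sQ^+$ the variety of pairs $(C,\eta)$ with $\eta$ even. Like \cite{APSW}, we use the classical facts that $\sQ^+\to\sQ$ is an unramified covering of degree $36$ \cite[Chapters~5 and~6]{Dol} and that $\sQ^+$ is irreducible. The latter holds because every pair is given by the determinant and the cokernel of a symmetric $4\times4$ matrix of linear forms \cite[Proposition~4.2]{Bea}. Lemma~\ref{lem:theta} defines a morphism
\[ \adj_+\colon\{\text{heptagons with smooth adjoint}\}\longrightarrow\sQ^+. \]

\section{Heptagons as cycles of a Scorza correspondence}\label{sec:scorza}

Let $(C,\eta)\in\sQ^+$. For $x\in C$, Riemann--Roch gives $h^0(\eta+x)=1$, so there is a unique effective divisor
\[ D(x)\sim\eta+x, \]
of degree $3$. The assignment $x\mapsto D(x)$ is the \emph{Scorza correspondence}. It is symmetric: $y\in D(x)$ if and only if $x\in D(y)$, because $h^0(\eta+x-y)=h^0(\eta+y-x)$.

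A \emph{cycle} of $(C,\eta)$ is a labelled tuple $(x_i,y_i)_{i\in\Z/7}$ of points of $C$ with
\begin{equation}\label{eq:cycle}
D(x_i)=x_{i-1}+x_{i+1}+y_i\qquad\text{for all }i.
\end{equation}
The $y_i$ are determined by the $x_i$. We call the cycle \emph{simple} if its $14$ points are distinct.

\begin{proposition}\label{prop:dictionary}
Setting $x_i=a_{3i}$ and $y_i=b_{3i}$ gives a bijection between the heptagons from which $(C,\eta)$ arises and the simple cycles of $(C,\eta)$.
\end{proposition}
\begin{proof}
Under this relabelling, \eqref{eq:cycle} says that $E_k\sim\eta$ for all $k$. By Lemma~\ref{lem:theta}, a heptagon therefore gives a simple cycle. The cycle determines the heptagon, since $L_k$ joins $a_{k-1}$ and $a_{k+1}$.

Conversely, take a simple cycle. By \eqref{eq:identities} we have $H_k\sim2\eta\sim H$, so $H_k$ is cut out by a line $L_k$. These lines are distinct because the $H_k$ are. Among them, exactly $L_{k\pm1}$ contain $a_k$ and exactly $L_{k\pm2}$ contain $b_k$. Of any three of the lines, two have non-consecutive labels. These two meet in one of the $14$ points, which does not lie on the third. Thus $(L_k)$ is a heptagon with residual points $a_k,b_k$ and adjoint $C$. Finally, $R-3H\sim E_0\sim\eta$ by \eqref{eq:identities}.
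\end{proof}

In a simple cycle, $x_{i+1}$ has multiplicity one in $D(x_i)$. For $x$ near $x_i$, the divisor $D(x)$ thus has exactly one point $f_i(x)$ near $x_{i+1}$, and $f_i$ is holomorphic. The \emph{multiplier} of the cycle is the derivative of the \emph{return map} $f_6\circ\dots\circ f_0$ at its fixed point $x_0$.

\begin{lemma}\label{lem:reduction}
Suppose that some pair $t_0\in\sQ^+$ has the following properties.
\begin{enumerate}
\item[$(*)$] It has exactly $336$ cycles.
\item[$(**)$] Each of its cycles is simple and has multiplier different from $1$.
\end{enumerate}
Then a general pair in $\sQ^+$ arises from exactly $336$ heptagons.
\end{lemma}
\begin{proof}
Over a small ball around $t_0$, the pairs $t=(C_t,\eta_t)$ form a holomorphic family of curves with line bundles. As $h^0(\eta_t+x)=1$ for all $t$ and $x\in C_t$, the divisor $D_t(x)$ depends holomorphically on $(t,x)$, by cohomology and base change. In particular, \eqref{eq:cycle} is a closed condition. Since $(\P^2)^{14}$ is compact, for $t$ close to $t_0$ every cycle of $t$ is close to a cycle of $t_0$, and is therefore simple.

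Fix a cycle $(x_i,y_i)$ of $t_0$. Its maps $f_i$ extend to branches $f_{i,t}$ of $D_t$, holomorphic in $(t,x)$. A nearby cycle $(x_i',y_i')$ of $t$ satisfies $x'_{i+1}=f_{i,t}(x'_i)$, so it is determined by the fixed point $x_0'$ of $f_{6,t}\circ\dots\circ f_{0,t}$. Conversely, a fixed point near $x_0$ gives points $x_i'$ with $x'_{i+1}\in D_t(x'_i)$ for all $i\in\Z/7$. By symmetry $x'_{i-1}\in D_t(x_i')$ too, and since $x'_{i-1}\ne x'_{i+1}$ we obtain a cycle. The multiplier is not $1$, so the implicit function theorem gives exactly one such fixed point for each $t$ near $t_0$.

By Proposition~\ref{prop:dictionary}, all fibres of $\adj_+$ over a Euclidean neighbourhood of $t_0$ have exactly $336$ points. The set of points over which a morphism has exactly $336$ preimages is constructible. Here it is Zariski dense, because $\sQ^+$ is irreducible. Hence it contains a dense Zariski open set.
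\end{proof}

\section{A Hecke correspondence on the Klein quartic}\label{sec:hecke}

Let $\HH$ be the upper half-plane and $\Gamma(7)$ the kernel of $\mathrm{SL}_2(\Z)\to\mathrm{SL}_2(\F_7)$. We use the following facts about $Y=\Gamma(7)\backslash\HH$, which go back to Klein \cite{Kle}; see \cite[Section~4]{Elk}. The map $\HH\to Y$, $\tau\mapsto[\tau]$, is unramified. Adding $24$ cusps to $Y$ gives a compact Riemann surface $X$, isomorphic to the smooth quartic $x^3y+y^3z+z^3x=0$. The group $G=\mathrm{SL}_2(\Z)/{\pm\Gamma(7)}=\mathrm{PSL}_2(\F_7)$, of order $168$, acts on $X$ and is transitive on the cusps. A local coordinate at the cusp $\infty$ is $q=e^{2\pi i\tau/7}$.

\subsection{Chains of lattices}

View $G$ as the subgroup of $\mathrm{PGL}_2(\F_7)$ given by the matrices with square determinant. A $\Z$-basis $(w_1,w_2)$ of a lattice $\Lambda\subset\C$ is \emph{oriented} if $w_1/w_2\in\HH$. Among the bases of $\Lambda/7\Lambda$, taken up to a common factor in $\F_7^*$, the reductions of the oriented bases form one free orbit of $G$. We call its $168$ elements the \emph{markings} of $\Lambda$. Two oriented bases give the same marking exactly when they differ by an element of $\pm\Gamma(7)$. Hence $Y$ is the set of marked lattices up to multiplication by $\C^*$. The point $[\tau]$ is the lattice $\langle\tau,1\rangle$ with marking $(\tau,1)$, and $G$ acts by changing the marking. We write $[\Lambda]\in Y$ for the point of a marked lattice $\Lambda$.

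If $\Lambda'\subset\Lambda$ has index $2$, the inclusion identifies $\Lambda'/7\Lambda'$ with $\Lambda/7\Lambda$. It also identifies their markings, because $2\equiv3^2$ is a square modulo $7$. Sublattices will always carry the marking inherited in this way. Note that $[2\Lambda]=[\Lambda]$.

A \emph{chain} of length $n$ is a sequence of marked lattices $\Lambda_0\supset\Lambda_1\supset\dots\supset\Lambda_n$, each of index $2$ in the previous one, with $\Lambda_{i+1}\ne2\Lambda_{i-1}$ for $0<i<n$. It is \emph{closed} if $[\Lambda_n]=[\Lambda_0]$.

Let $\omega$ denote either of the numbers $(1\pm\sqrt{-7})/2$. Both generate the same ring $\sO=\Z[\omega]$, which is Euclidean and has units $\pm1$. We have $|\omega|^2=2$, and repeated use of $\omega^2=\omega-2$ gives
\begin{equation}\label{eq:omega}
\omega^7=7\omega-10=\frac{-13\pm7\sqrt{-7}}{2}.
\end{equation}

\begin{lemma}\label{lem:chains}
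There is no closed chain of length $1,\dots,6$. Up to multiplication by $\C^*$, the closed chains of length $7$ are exactly the sequences $\Lambda_i=\omega^i\sO$, with either value of $\omega$ and any marking of $\sO$.
\end{lemma}
\begin{proof}
The lattices $\omega^i\sO$ form a chain because $|\omega|^2=2$ and $\omega^2\neq\pm2$. It closes after seven steps, since by \eqref{eq:omega} the number $\omega^7$ acts on $\sO/7\sO$ as a scalar.

For any chain of length $n\ge1$, there is a basis $(u,v)$ of $\Lambda_0$ with $\Lambda_i=\langle u,2^iv\rangle$ for all $i\le n$. This is clear for $n=1$. For the inductive step, the sublattices of index $2$ in $\Lambda_n$ other than $2\Lambda_{n-1}$ are $\langle u',2^{n+1}v\rangle$ with $u'=u$ or $u'=u+2^nv$, and we replace $u$ by $u'$. In particular, $\Lambda_0/\Lambda_n$ is cyclic and the chain is determined by $\Lambda_0$ and $\Lambda_n$.

Now let the chain be closed, with $1\le n\le7$. Then $\Lambda_n=\alpha\Lambda_0$ for some $\alpha\in\C^*$ that acts on $\Lambda_0/7\Lambda_0$ as a scalar. In other words, $\alpha=m+7\beta$ with $m\in\Z$ and $\beta\Lambda_0\subseteq\Lambda_0$. If $\alpha$ were real, it would be an integer, and $\Lambda_0/\alpha\Lambda_0$ could not be cyclic of order $2^n$. So $\beta$ is a non-real eigenvalue of an integer $2\times2$ matrix. Thus $\beta=(r\pm\sqrt{-d})/2$ with integers $r$ and $d>0$ satisfying $d\equiv-r^2\equiv0$ or $3\pmod 4$. With $s=2m+7r$, the equality $|\alpha|^2=[\Lambda_0:\Lambda_n]$ becomes
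\[ s^2+49d=2^{n+2}. \]
Since $d\ge3$, we have $n\ge6$. For $n=6$, the possible values $d=3,4$ give $s^2=109,\,60$. For $n=7$, the possible values $d=3,4,7,8$ give $s^2=365,\,316,\,169,\,120$. The only square is $169$, so
\[ n=7,\qquad d=7,\qquad s=\pm13. \]
Hence $\Z[\beta]=\sO$, and $\Lambda_0$ is a torsion-free module of rank one over this principal ideal domain. After scaling, $\Lambda_0=\sO$. By \eqref{eq:omega}, $\alpha=\pm\omega^7$ for one of the two values of $\omega$. As a chain is determined by its ends, $\Lambda_i=\omega^i\sO$ for all $i$.
\end{proof}

\subsection{The Hecke correspondence is a Scorza correspondence}

For $x=[\Lambda]\in Y$, define the \emph{Hecke correspondence} by $T(x)=\sum[\Lambda']$, where $\Lambda'$ runs over the three sublattices of index $2$. It commutes with $G$, and it is symmetric because $2\Lambda$ has index $2$ in $\Lambda'$. By Lemma~\ref{lem:chains}, $x\notin T(x)$. The same lemma shows that the three points of $T(x)$ are distinct, since two different sublattices $\Lambda',\Lambda''$ give a chain $\Lambda'\supset2\Lambda\supset2\Lambda''$.

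Let $T\subset X\times X$ be the closure of $\{(x,y)\in Y\times Y\mid y\in T(x)\}$. For a cusp $x$ we also write $T(x)$ for the fibre of $\pr_1\colon T\to X$, viewed as a divisor on $X$.

\begin{lemma}\label{lem:cusps}
The set $T$ is a smooth curve, disjoint from the diagonal $\Delta$. Every cusp belongs to a triple of distinct cusps $(c_k)_{k\in\Z/3}$ with
\[ T(c_k)=2c_{k+1}+c_{k-1}. \]
\end{lemma}
\begin{proof}
Let $\delta\in G$ be the element of order $3$ that sends a marking $(w_1,w_2)$ to $(2w_1,w_2)$. The sublattices of index $2$ in $\langle\tau,1\rangle$ have the oriented bases $(\tau,2)$, $(\tau+7,2)$ and $(2\tau,1)$. The inherited marking is obtained from these by applying $\delta$, $\delta$ and $\delta^{-1}$, respectively. Therefore
\[ T([\tau])=\delta\Big[\frac{\tau}{2}\Big]+\delta\Big[\frac{\tau+7}{2}\Big]+\delta^{-1}[2\tau]. \]
Locally over $Y$, the set $T$ thus consists of three graphs of holomorphic maps, and we have seen that they meet neither each other nor $\Delta$.

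The stabilizer of $\infty$ in $G$ has order $168/24=7$, so the three cusps $c_k=\delta^k\infty$ are distinct. Use the coordinate $q_\pm=q\circ\delta^{\mp1}$ at $c_{\pm1}$. By the formula above, over a small disc around $c_0$ the set $T$ consists of the smooth branch $q_+^2=q$ through $(c_0,c_1)$ and the smooth branch $q_-=q^2$ through $(c_0,c_{-1})$. This proves the claims at $c_0$, and the action of $G$ gives them at the other cusps.
\end{proof}

\begin{proposition}\label{prop:heckescorza}
There is an even theta characteristic $\eta_0$ on $X$ whose Scorza correspondence is $x\mapsto T(x)$.
\end{proposition}
\begin{proof}
Let $F_1,F_2$ be fibres of the two projections of $X\times X$. We have $T\cdot F_i=3$, $T\cdot\Delta=0$ and $\Delta^2=-4$. The triple cover $T\to X$ has one simple ramification point over each cusp and no others, so $\deg K_T=3\cdot4+24=36$. Adjunction gives $T^2=36-T\cdot(4F_1+4F_2)=12$. Hence the divisor $N=T-\Delta-2F_1-2F_2$ satisfies
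\[ N\cdot F_1=N\cdot F_2=0,\qquad N^2=N\cdot(T-\Delta)=12-4-4-4=0. \]
By the Hodge index theorem \cite[Theorem~V.1.9]{Har}, a divisor of square zero that is orthogonal to an ample divisor is numerically trivial. As $H^2(X\times X,\Z)$ has no torsion, $N$ therefore lies in $\Pic^0(X\times X)=\pr_1^*\Pic^0(X)\oplus\pr_2^*\Pic^0(X)$. Since $T$ and $\Delta$ are symmetric, it follows that
\[ T-\Delta\sim\pr_1^*\eta_0+\pr_2^*\eta_0 \]
for a divisor class $\eta_0$ on $X$. Restricting to $\Delta$ gives $K_X\sim2\eta_0$, and restricting to $\{x\}\times X$ gives $T(x)\sim\eta_0+x$.

Suppose that $h^0(\eta_0)=1$, and let $E\sim\eta_0$ be effective. For $x\notin E$ we get $h^0(\eta_0+x)=1+h^0(\eta_0-x)=1$. Then $T(x)=E+x$, which contradicts $T\cap\Delta=\emptyset$. So $\eta_0$ is even.
\end{proof}

\section{The cycles of the Klein quartic}\label{sec:cycles}

\begin{theorem}\label{thm:klein}
The pair $(X,\eta_0)$ has properties $(*)$ and $(**)$ of Lemma~\ref{lem:reduction}.
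\end{theorem}
\begin{proof}
\emph{No cycle contains a cusp.} Such a cycle would stay inside one triple $(c_k)$ of Lemma~\ref{lem:cusps}. Since $c_{k-1}$ occurs only once in $T(c_k)$, equation \eqref{eq:cycle} forces a step from $c_{k-1}$ to $c_k$ to be followed by a step to $c_{k+1}$. So either all seven steps $x_i\to x_{i+1}$ raise the index $k$, or all lower it. Both are impossible, as $3$ does not divide $7$.

\emph{There are $336$ cycles.} Join each $x\in Y$ to the three points of $T(x)$. In the resulting graph, the walks without backtracking that start at $[\Lambda]$ correspond bijectively to the chains that start at $\Lambda$. By Lemma~\ref{lem:chains}, every cycle therefore has the form $x_i=[\omega^i\sO]$ for some marking of $\sO$. Conversely, each such sequence, taken for all $i\ge0$, does not backtrack and has period $7$ by \eqref{eq:omega}, so it defines a cycle. The units $\pm1$ of $\sO$ fix every marking, so the $168$ markings give $168$ distinct points $x_0$. For each of them, the two values of $\omega$ give different points $x_1$, because $\omega\sO\neq\overline\omega\sO$. This makes $2\cdot168=336$ cycles.

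\emph{Every cycle is simple.} Any two of its $14$ entries are the ends of a walk without backtracking whose length is between $1$ and $5$, the longest being of the form $y_i,x_i,x_{i+1},x_{i+2},x_{i+3},y_{i+3}$. By Lemma~\ref{lem:chains}, such a walk is not closed.

\emph{No multiplier equals $1$.} Represent the marking of $\sO$ by an oriented basis $w=(w_1,w_2)^{\mathsf T}$, so that $x_0=[\tau_0]$ with $\tau_0=w_1/w_2$. Let $M$ be the integer matrix with $Mw=\omega w$; it has determinant $2$. The lattices with bases $M^i(\tau,1)^{\mathsf T}$ form a chain that starts at $[\tau]$, varies continuously with $\tau$, and gives our cycle for $\tau=\tau_0$. By \eqref{eq:omega}, $M^7$ is scalar modulo $7$, so the basis $M^7(\tau,1)^{\mathsf T}$ represents the inherited marking. In the local coordinate $\tau$, the return map is thus the M\"obius transformation given by $M^7$. If $(\lambda,\mu)$ is the bottom row of $M^7$, then $\lambda\tau_0+\mu=\omega^7$, and the multiplier is
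\[ \frac{\det M^7}{(\lambda\tau_0+\mu)^2}=\frac{2^7}{\omega^{14}}=\frac{\overline\omega^{\,7}}{\omega^7}. \]
This is not $1$, since $\omega^7$ is not real by \eqref{eq:omega}.
\end{proof}

The main theorem of \cite{APSW} now follows.

\begin{theorem}\label{thm:main}
For a general plane quartic $C$ and every even theta characteristic $\eta$ on $C$, the pair $(C,\eta)$ arises from exactly $336=14\times24$ heptagons. Hence $C$ is the adjoint of exactly $14\times864$ heptagons, or $864$ up to dihedral relabelling.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:klein} and Lemma~\ref{lem:reduction}, every pair outside a proper Zariski closed subset of $\sQ^+$ arises from exactly $336$ heptagons. This subset has dimension at most $13$, so a general quartic $C$ lies outside its image in $\sQ$. By Lemma~\ref{lem:theta}, each heptagon with adjoint $C$ belongs to exactly one of the $36$ even theta characteristics. Their total number is thus $36\cdot336=14\cdot864$. The dihedral group of order $14$ acts freely on them by relabelling, because the seven lines are distinct.
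\end{proof}

\end{document}
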